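# A short proof of the fine asymptotics of high degrees in weighted recursive trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eslava, Lodewijks and Ortgiese determined the fine asymptotics of the largest degrees in a weighted recursive tree with bounded i.i.d. weights. Their theorems rest on a long proof that the degrees of several uniformly chosen vertices are asymptotically independent, with polynomially small relative error. We prove a stronger form of that estimate from one elementary lemma about the weights and one application of Cauchy's inequality, without their regularity assumption near zero. We then derive their main theorems. One of them needs a correction at the extreme edge of its stated range, which we supply.

## 1. Introduction

Let $W,W_1,W_2,\dots$ be i.i.d. with values in $(0,1]$ and essential supremum $1$. This is our only standing assumption, and any bounded positive weights can be rescaled to satisfy it. Put $S_i=W_1+\dots+W_i$. In the *weighted recursive tree* [2], conditionally on the weights, each vertex $i+1$ independently chooses a parent $j\le i$ with probability $W_j/S_i$.

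In the tree on $[n]=\{1,\dots,n\}$, let $Z_n(j)$ be the number of children, or *degree*, of $j$. Let $\Delta_n$ be the maximum degree and $M_n$ the number of vertices attaining it. Let $N_m$ and $N_{\ge m}$ count the vertices of degree $m$ and of degree at least $m$. Set
$$
\mu=\mathbb EW,\qquad \theta=1+\mu,\qquad \kappa=\frac\mu\theta=1-\frac1\theta,\qquad V=\frac{W}{\mu+W},
$$
$$
p_m=\mathbb E[(1-V)V^m],\qquad p_{\ge m}=\mathbb E[V^m]\le\theta^{-m}.
$$
We write $(x)_k=x(x-1)\cdots(x-k+1)$.

### Previous work

For equal weights, Devroye and Lu [3] found the first order of $\Delta_n$, and Goh and Schmutz [6] found its subsequential limit laws. Addario-Berry and Eslava [1] obtained a Poisson process limit using Kingman's coalescent. Engel and Lodewijks [4] recently extended that method to uniform attachment graphs with freezing. The method relies on the attachment being uniform.

For bounded random weights, Lodewijks and Ortgiese [10] proved that $\Delta_n/\log_\theta n\to1$ almost surely, and they found asymptotics for $p_m$. The fine asymptotics are due to Eslava, Lodewijks and Ortgiese [5, Theorems 2.5–2.9], under the extra hypothesis
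$$
\mathbb P(W\le x)=O(x^\rho)\quad\text{as }x\downarrow0,\quad\text{for some }\rho>0. \tag{C2}
$$
Their key result is the asymptotic independence estimate [5, Proposition 5.1]. Lodewijks [9] refined their proof to track vertex labels. This removed (C2) from the Poisson limit when $W$ has an atom at $1$, but [9] still uses (C2) for the full range of degrees.

### Results

Let $v_1,\dots,v_k$ be sampled uniformly without replacement from $[n]$, independently of the weighted tree.

**Theorem 1.** *Fix $k\ge1$. There is a constant $C$, depending only on $k$ and the law of $W$, such that for all $n\ge\max(k,2)$, all integers $m_1,\dots,m_k\ge0$ and all $s\in[0,\frac14]$,*
$$
\Big|\mathbb P\big(Z_n(v_\ell)=m_\ell\text{ for all }\ell\big)-\prod_{\ell=1}^kp_{m_\ell}\Big|\le C(\log n)^{k-1}\mathcal E,
$$
*where*
$$
\mathcal E=\theta^{-(m_1+\dots+m_k)}\,n^{-s}\sum_{\ell=1}^k(1-\kappa s)^{-m_\ell}.
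$$
*The same holds if, for any set of indices $\ell$, we replace "$=m_\ell$" by "$\ge m_\ell$" and $p_{m_\ell}$ by $p_{\ge m_\ell}$.*

The following consequence is [5, Proposition 5.1] without (C2).

**Corollary 2.** *For every $0<c<1/\kappa=\theta/(\theta-1)$ there is $\beta\in(0,1)$ such that, for each fixed $k$ and uniformly in $0\le m_1,\dots,m_k\le c\log n$,*
$$
\mathbb P\big(Z_n(v_\ell)=m_\ell\text{ for all }\ell\big)=\big(1+o(n^{-\beta})\big)\prod_{\ell=1}^kp_{m_\ell}.
$$
*Any of the equalities may again be replaced by tail events.*

The limit theorems can then be stated for all weight laws at once.

**Theorem 3.**

(a) *Let $b_n$ be integers with $np_{\ge b_n}\to\lambda\in(0,\infty)$ along a subsequence. Along that subsequence, for any integers $i\le i'$,*
$$
(N_{b_n+i},\dots,N_{b_n+i'-1},N_{\ge b_n+i'})
$$
*converges in law to independent Poisson variables with means $\lambda\kappa\theta^{-i},\dots,\lambda\kappa\theta^{-(i'-1)},\lambda\theta^{-i'}$. Also $M_n$ converges in law, with*
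$$
\mathbb P(M_n=k)\to\sum_{j\in\mathbb Z}\frac{(\lambda\kappa\theta^{-j})^k}{k!}\,e^{-\lambda\theta^{-j}},\qquad k\ge1.
$$

(b) *For $c<1/\kappa$, uniformly in $0\le m\le c\log n$,*
$$
\mathbb P(\Delta_n\ge m)\sim1-e^{-np_{\ge m}}.
$$

(c) *If $b_n=\max\{m:np_{\ge m}\ge1\}$, then $1\le np_{\ge b_n}\le\theta+o(1)$ and $\Delta_n-b_n$ is tight.*

(d) *If $\lambda_n=np_{m_n}\to\infty$ and $\lambda_n=n^{o(1)}$, then $(N_{m_n}-\lambda_n)/\sqrt{\lambda_n}$ converges in law to $N(0,1)$.*

Section 4 specialises these results to Theorems 2.5–2.9 of [5].

### What is new

The main contribution is the proof of Theorem 1, which is all of Section 2. The proof in [5] sums over the arrival times of all the children of $v_1,\dots,v_k$ and bounds these sums above and below by iterated integrals. It treats vertices with labels below $n^\varepsilon$ by a second argument based on negative dependence, and it distinguishes several ranges of $m_\ell/\log n$.

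We use the fact that the conditional generating function of the degrees is an explicit product. We compare it with a Poisson generating function on a torus. All radii equal $\theta$, except that the oldest of the chosen vertices gets the smaller radius $\theta-\mu s$. This gives one two-sided estimate for all labels and all degrees, with no cutoff and no case distinction.

The proof also gives three improvements.

- Condition (C2) is unnecessary throughout, as anticipated in [5, Remark 2.4].
- Theorem 3(a),(c) gives subsequential Poisson limits for every bounded weight law, with an implicit centring. This universality was conjectured at the end of [5, Section 4].
- The tail formula of [5, Theorem 2.8] is proved on a larger range than the argument in [5] covers. Its printed range is slightly too large, as we show in Remark 6.

The comparison model below, a Poisson process run for an exponential time, appears in [5, Section 5.2]. Poisson approximation through generating functions and Cauchy's formula is classical; see [7, 11]. The passage from Corollary 2 to limit theorems follows the factorial moment scheme of [1, 5]. Our proofs use no previous result about recursive trees.

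## 2. Proof of Theorem 1

The letter $C$ denotes constants that may change from line to line. They never depend on $n$, $s$, the degrees or the labels.

### A lemma about the weights

We measure the cost of replacing $S_i$ by $\mu i$ by
$$
D_i=\max_{j\le i}\Big|\frac{W_j}{S_i}-\frac{W_j}{\mu i}\Big|,\qquad R_j=\frac1j+\sum_{i\ge j}D_i .
$$
Both fractions in $D_i$ lie in $[0,1/\mu]$, so $D_i\le1/\mu$.

**Lemma 4.** *For each fixed $A>0$, we have $\mathbb E e^{AR_j}\le1+C_A\,j^{-1/3}$ for all $j\ge1$.*

*Proof.* Put $g=1+2A/\mu$. Since $W>0$, we can choose $\delta>0$ with $\mathbb Ee^{-W/\delta}\le e^{-g-1}$. By Markov's inequality,
$$
\mathbb P(S_i\le\delta i)\le e^i(\mathbb Ee^{-W/\delta})^i\le e^{-gi}.
$$
Let $I$ be the last index with $S_i\le\delta i$, or $0$ if there is none. Then $I$ is almost surely finite and $\mathbb P(I=i)\le e^{-gi}$.

Let $Q=\sup_i i^{-2/3}|S_i-\mu i|$. Hoeffding's inequality states that $\mathbb P(|S_i-\mu i|>y)\le2e^{-2y^2/i}$. Hence, for $x\ge1$,
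$$
\mathbb P(Q>x)\le\sum_{i\ge1}2e^{-2x^2i^{1/3}}\le Ce^{-x^2}.
$$
So $Q$ has all exponential moments.

For $i>I$ we have $D_i\le|S_i-\mu i|/(\mu iS_i)\le Q\,i^{-4/3}/(\mu\delta)$. Therefore
$$
R_j\le\mu^{-1}I\,\mathbf 1_{\{I\ge j\}}+C(1+Q)j^{-1/3}.
$$
The Cauchy–Schwarz and Jensen inequalities now give
$$
(\mathbb Ee^{AR_j})^2\le\Big(1+\sum_{i\ge j}e^{-i}\Big)\big(\mathbb Ee^{2AC(1+Q)}\big)^{j^{-1/3}}=1+O(j^{-1/3}).\qquad\square
$$

Now fix $n,m_1,\dots,m_k$ and $s$. Let $\mathcal J$ be the set of $k$-tuples of distinct elements of $[n]$, and put
$$
r=\theta(1-\kappa s)=1+\mu(1-s).
$$

### Step 1: the comparison model

Let $X$ be uniform on $(0,n+1)$, so that $T=\log((n+1)/X)$ is standard exponential. Independently of $X$, sample $W$ and then a Poisson process of rate $W/\mu$. Let $Y$ be the number of its points in $[0,T]$, and define
$$
h_j(m)=\mathbb P(\lfloor X\rfloor=j,\ Y=m),\qquad 0\le j\le n.
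$$

Let $\Gamma_m$ be the time of the $m$th point, with $\Gamma_0=0$. Then $\{Y\ge m\}=\{T\ge\Gamma_m\}$, and
$$
\mathbb Ee^{-u\Gamma_m}=\mathbb E\Big[\Big(\frac W{W+u\mu}\Big)^m\Big]\le(1+u\mu)^{-m},\qquad u\ge0.
$$
Taking $u=1$ gives $\mathbb P(Y\ge m)=p_{\ge m}$, so $\sum_jh_j(m)=p_m$. Conditioning on $\Gamma_m$ and taking $u=1-s$ gives
$$
h_j(m)\le\mathbb E\min(n^{-1},e^{-\Gamma_m})\le n^{-s}\,\mathbb Ee^{-(1-s)\Gamma_m}\le n^{-s}r^{-m}.
$$

Expand $\prod_\ell p_{m_\ell}$ as a sum over $\{0,\dots,n\}^k$. In a tuple outside $\mathcal J$, some coordinate $j_\ell$ is zero or repeats another coordinate. Given the other coordinates, it has at most $k$ possible values. Since $p_m\le\theta^{-m}$,
$$
0\le\prod_\ell p_{m_\ell}-\sum_{\mathbf j\in\mathcal J}\prod_\ell h_{j_\ell}(m_\ell)\le\sum_\ell k\,n^{-s}r^{-m_\ell}\prod_{\ell'\ne\ell}p_{m_{\ell'}}\le k\mathcal E. \tag{1}
$$

### Step 2: comparing generating functions

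Fix $\mathbf j\in\mathcal J$ and real numbers $x_\ell\in[j_\ell,j_\ell+1)$. Put $J=\min_\ell j_\ell$, and condition on all the weights. The choices of parents are independent, so the joint generating function of $Z_n(j_1),\dots,Z_n(j_k)$ is
$$
F(z)=\prod_{i=J}^{n-1}(1+a_i),\qquad a_i=\sum_{\ell:\,j_\ell\le i}(z_\ell-1)\frac{W_{j_\ell}}{S_i}.
$$
We compare it with the generating function of $k$ independent Poisson variables,
$$
H(z)=e^{b},\qquad b=\sum_{\ell=1}^k(z_\ell-1)\frac{W_{j_\ell}}\mu\log\frac{n+1}{x_\ell}.
$$

Let the $z_\ell$ be complex with $|z_\ell|\le\theta\le2$. We have $\sum_{i=j_\ell}^{n-1}1/i=\log((n+1)/x_\ell)+O(1/j_\ell)$. We also have $|a_i|\le C(D_i+1/i)$ and $D_i\le1/\mu$. Hence
$$
\Big|\sum_ia_i-b\Big|\le CR_J,\qquad\sum_i|a_i|^2\le CR_J.
$$
Since $|a_i|\le3$, we can write $1+a_i=e^{a_i}(1+u_i)$ with $|u_i|\le C|a_i|^2$. Thus $F/H=e^{u}\prod_i(1+u_i)$, where $u=\sum_ia_i-b$. Expanding the exponential and the product shows that
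$$
\Big|e^u\prod_i(1+u_i)-1\Big|\le e^{|u|+\sum_i|u_i|}-1.
$$
Consequently
$$
|F(z)-H(z)|\le(e^{CR_J}-1)\,|H(z)|. \tag{2}
$$

### Step 3: Cauchy's inequality

Consider the torus on which $|z_\ell|=r$ for the index with $j_\ell=J$, and $|z_\ell|=\theta$ for the other indices. We have $W_{j_\ell}\le1$, $(\theta-1)/\mu=1$ and $(r-1)/\mu=1-s$. So on this torus
$$
|H(z)|\le\prod_\ell\Big(\frac{n+1}{j_\ell}\Big)^{(|z_\ell|-1)/\mu}\le\Big(\frac Jn\Big)^s\prod_\ell\frac{n+1}{j_\ell}.
$$
By (2) and Cauchy's inequality, the coefficients of $z_1^{m_1}\cdots z_k^{m_k}$ in $F$ and $H$ differ by at most
$$
(e^{CR_J}-1)\,J^s\,\mathcal E\,\frac{(n+1)^k}{j_1\cdots j_k}.
$$

Take expectations over the weights, integrate each $x_\ell$ over $[j_\ell,j_\ell+1)$, and divide by $(n+1)^k$. The weights $W_{j_1},\dots,W_{j_k}$ are independent, so the coefficient of $H$ becomes exactly $\prod_\ell h_{j_\ell}(m_\ell)$. By Lemma 4 and $s\le\frac14$,
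$$
\Big|\frac{\mathbb P(Z_n(j_\ell)=m_\ell\text{ for all }\ell)}{(n+1)^k}-\prod_\ell h_{j_\ell}(m_\ell)\Big|\le C\mathcal E\,\frac{J^{-1/12}}{j_1\cdots j_k}. \tag{3}
$$
Moreover,
$$
\sum_{\mathbf j\in\mathcal J}\frac{J^{-1/12}}{j_1\cdots j_k}\le k\,(1+\log n)^{k-1}\sum_{J\ge1}J^{-13/12}\le C(\log n)^{k-1}.
$$
Summing (3) over $\mathcal J$ and using (1), we obtain
$$
\frac{(n)_k}{(n+1)^k}\,\mathbb P\big(Z_n(v_\ell)=m_\ell\text{ for all }\ell\big)=\prod_\ell p_{m_\ell}+O\big((\log n)^{k-1}\mathcal E\big).
$$
Since $(n+1)^k/(n)_k=1+O(1/n)$ and $n^{-1}\prod_\ell p_{m_\ell}\le\mathcal E$, this is the required bound.

For tail events, sum the bound over the relevant degrees. Each of the $k$ terms of $\mathcal E$ is geometric in each $m_\ell$, with ratio at most $1/r\le1/(1+3\mu/4)<1$. So only the constant changes. This proves Theorem 1. $\square$

*Random out-degree.* In the variant of [5, Remark 2.2], vertex $i+1$ connects to each $j\le i$ independently with probability $W_j/S_i$. Then
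$$
F(z)=\prod_\ell\prod_{i=j_\ell}^{n-1}\big(1+(z_\ell-1)W_{j_\ell}/S_i\big).
$$
Step 2 applies with the individual summands of the $a_i$ in place of the $a_i$. All our theorems therefore hold for this variant too.

## 3. Proofs of Corollary 2 and Theorem 3

The essential supremum of $V$ is $1/\theta$. Hence $1-V\ge\kappa$ and $(p_{\ge m})^{1/m}=\|V\|_m\to1/\theta$. Also $(p_{\ge m})^{1+1/m}\le p_{\ge m+1}\le p_{\ge m}/\theta$, the first inequality being Jensen's. Therefore
$$
\kappa p_{\ge m}\le p_m\le p_{\ge m}=\theta^{-m+o(m)},\qquad\frac{p_{\ge m+1}}{p_{\ge m}}\to\frac1\theta. \tag{4}
$$

*Proof of Corollary 2.* The function $s\mapsto s+c\log(1-\kappa s)$ vanishes at $0$ and has derivative $1-c\kappa>0$ there. Fix $s\in(0,\frac14]$ at which its value $\beta_0$ is positive. For $m\le c\log n$ we have $n^{-s}(1-\kappa s)^{-m}\le n^{-\beta_0}$. By (4), uniformly in this range, $\theta^{-m}\le n^{o(1)}p_m\le n^{o(1)}p_{\ge m}$. The relative error in Theorem 1 is thus at most $n^{-\beta_0+o(1)}$, and we may take $\beta=\beta_0/2$. $\square$

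*Proof of Theorem 3.* Fix $c<1/\kappa$. Since $\log\theta>\kappa$, we may assume $c>1/\log\theta$. By (4), the sequences $b_n$ in (a) and $m_n$ in (d) are asymptotic to $\log_\theta n$, so they lie in the range of Corollary 2.

Let $A_1,\dots,A_d$ be disjoint sets of degrees, each a singleton or a half-line with minimum at most $c\log n$. Let $N(A)$ count the vertices with degree in $A$, and put $p(A)=\sum_{m\in A}p_m$. The product $\prod_i(N(A_i))_{k_i}$ counts ordered tuples of distinct vertices with degrees in prescribed sets. For fixed $k_1,\dots,k_d$, Corollary 2 therefore gives
$$
\mathbb E\prod_i(N(A_i))_{k_i}=\big(1+O(n^{-\beta})\big)\prod_i\big(np(A_i)\big)^{k_i}. \tag{5}
$$

(a) By (4), $np_{\ge b_n+j}\to\lambda\theta^{-j}$ and $np_{b_n+j}\to\lambda\kappa\theta^{-j}$ for each fixed $j$. By (5), all joint factorial moments converge to those of the stated independent Poisson variables. This implies joint convergence in law [8, Theorem 6.10]. In particular, for $j\in\mathbb Z$ and $k\ge1$,
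$$
\mathbb P(\Delta_n=b_n+j,\ M_n=k)=\mathbb P(N_{b_n+j}=k,\ N_{\ge b_n+j+1}=0)\to\frac{(\lambda\kappa\theta^{-j})^k}{k!}e^{-\lambda\theta^{-j}}.
$$
These limits sum to $\sum_j(e^{-\lambda\theta^{-j-1}}-e^{-\lambda\theta^{-j}})=1$. So $(\Delta_n-b_n,M_n)$ converges in law, and the formula for $M_n$ follows.

(b) It suffices to consider sequences $m=m(n)$ along which $\nu_n=np_{\ge m}$ has a limit in $[0,\infty]$. If the limit is positive and finite, use (a). Otherwise put $N=N_{\ge m}$. By (5), $\mathbb EN\sim\nu_n$ and $\mathbb EN^2\sim\nu_n+\nu_n^2$. The claim follows from
$$
\frac{(\mathbb EN)^2}{\mathbb EN^2}\le\mathbb P(N>0)\le\min(1,\mathbb EN).
$$

(c) By the definition of $b_n$ and (4), $1\le np_{\ge b_n}<p_{\ge b_n}/p_{\ge b_n+1}\to\theta$. So every subsequence has a further subsequence to which (a) applies, and along which $\Delta_n-b_n$ converges in law.

(d) Put $N=N_{m_n}$. The power $(N-\lambda_n)^k$ is a linear combination of $(N)_0,\dots,(N)_k$ whose coefficients are fixed polynomials in $\lambda_n=n^{o(1)}$. By (5), its expectation differs by at most $n^{-\beta+o(1)}$ from the $k$th central moment of a Poisson variable of mean $\lambda_n$. The standardised Poisson moments converge to the Gaussian moments, since the standardised cumulant of order $j\ge2$ is $\lambda_n^{1-j/2}$. The method of moments finishes the proof. $\square$

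## 4. The theorems of Eslava, Lodewijks and Ortgiese

It remains to insert the asymptotics of the one-dimensional integral $p_{\ge m}$. These are due to Lodewijks and Ortgiese [10] and are quoted in [5]. We include short proofs for completeness. Throughout, $t=\log_\theta n$ and $U=1-W$. We use
$$
\theta V=1-\frac{\mu U}{\theta-U}\le e^{-\kappa U}. \tag{6}
$$

### An atom at one

Following [5], define
$$
\sigma_t=\inf\{y\in(0,1):\mathbb P(y<W<1)\le e^{-\kappa(1-y)t}\},\qquad\rho_t=e^{-\kappa(1-\sigma_t)t}.
$$

**Theorem 5** ([5, Theorems 2.5, 2.8 and 2.9]). *Suppose that $q=\mathbb P(W=1)>0$.*

(i) *Let $\mathcal P$ be a Poisson process on $\mathbb R$ with intensity $q\theta^{-x}\log\theta\,dx$. Along any subsequence on which $t-\lfloor t\rfloor\to\varepsilon\in[0,1]$,*
$$
\sum_{j\le n}\delta_{Z_n(j)-\lfloor t\rfloor}\ \xrightarrow{\ d\ }\ \sum_{x\in\mathcal P}\delta_{\lfloor x+\varepsilon\rfloor}
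$$
*for the vague topology on $\mathbb Z\cup\{\infty\}$, where the sets $[i,\infty]$ are compact. Equivalently, the masses of $\{i\},\dots,\{i'-1\},[i',\infty]$ converge jointly for all $i<i'$. The limit law of $M_n$ is that of Theorem 3(a) with $\lambda=q\theta^\varepsilon$.*

(ii) *If $m=m(n)\to\infty$ is an integer sequence with $(\kappa^{-1}\log n-m)/\sqrt{\log n}\to\infty$, then*
$$
\mathbb P(\Delta_n\ge m)\sim1-\exp(-qn\theta^{-m}).
$$

(iii) *Let $m=m(n)$ be an integer sequence with $t-m\to\infty$ and $t-m=o(\min(\log n,|\log\rho_t|))$. Put $\lambda_n'=q\kappa n\theta^{-m}$. Then $(N_m-\lambda_n')/\sqrt{\lambda_n'}$ converges in law to $N(0,1)$.*

*Proof.* By dominated convergence, $\theta^mp_{\ge m}=\mathbb E(\theta V)^m\to q$.

(i) Apply Theorem 3(a) with $b_n=\lfloor t\rfloor$ and $\lambda=q\theta^\varepsilon$. The means agree, because $\mathcal P$ has on average $q\theta^{\varepsilon-i}$ points in $[i-\varepsilon,\infty)$.

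(ii) Fix $c\in(1/\log\theta,1/\kappa)$. For $m\le c\log n$, use Theorem 3(b). We may thus assume $m>c\log n$, so that $n\theta^{-m}\log n\to0$. Take $s=(\log n)^{-1/2}$ in Theorem 1. Then
$$
n^{-s}(1-\kappa s)^{-m}=\exp\big(-s(\log n-\kappa m)+O(1)\big)\to0.
$$
With $N=N_{\ge m}$, the cases $k=1$ and $k=2$ give
$$
\mathbb EN\sim qn\theta^{-m},\qquad\mathbb E(N)_2=O\big((n\theta^{-m})^2\log n\big)=o(\mathbb EN).
$$
The claim follows from $\mathbb EN-\frac12\mathbb E(N)_2\le\mathbb P(N>0)\le\mathbb EN$.

(iii) By right-continuity, $\mathbb P(\sigma_t<W<1)\le\rho_t$. By (6), for large $n$,
$$
0\le\theta^mp_m-q\kappa\le\mathbb E[e^{-\kappa mU};\,W<1]\le\rho_t^{m/t}+\rho_t\le2\rho_t^{1/2}.
$$
The hypotheses give $\rho_t\to0$, $\lambda_n'\to\infty$, $\lambda_n'=\rho_t^{-o(1)}$ and $\lambda_n'=n^{o(1)}$. Hence $np_m-\lambda_n'\to0$, and Theorem 3(d) applies. $\square$

**Remark 6 (the range in (ii)).** The tail formula is printed in [5, Theorem 2.8], and for equal weights in [1, Theorem 1.3], for $m$ all the way up to $\kappa^{-1}\log n$. The moment estimates used there cover $m\le c\log n$ for fixed $c<1/\kappa$. Part (ii) covers more than this, and its hypothesis cannot be weakened in general.

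To see this, take $W\equiv1$, so that $\theta=1/\kappa=2$. Let $f_n(m)=2^m\,\mathbb EN_{\ge m}/n$. Adding one vertex gives, for $m\ge1$,
$$
f_{n+1}(m)=\frac{n-1}{n+1}f_n(m)+\frac2{n+1}f_n(m-1),
$$
with $f_n(0)=1$ and $f_1(m)=0$. Hence $f_n(m)=\mathbb P(B_n\ge m)$, where $B_n$ is a sum of independent Bernoulli variables with means $2/i$, $2\le i\le n$. This identity also appears in [1, Section 4].

Now fix $x>0$ and let $m=\lfloor2\log n-x\sqrt{2\log n}\rfloor$. By the central limit theorem, with $\Phi$ the standard normal distribution function,
$$
\mathbb P(\Delta_n\ge m)\le\mathbb EN_{\ge m}=(\Phi(x)+o(1))\,n2^{-m}.
$$
But $1-\exp(-n2^{-m})\sim n2^{-m}$ and $\Phi(x)<1$. So the formula fails for these $m$.

### The Weibull and Gumbel cases

Put $\psi(y)=-\log\mathbb P(U<y)$, which is finite for every $y>0$. The three hypotheses below concern $y\downarrow0$. They are implied by the conditions (Weibull), (RV) and (RaV) of [5], respectively.

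**Theorem 7** ([5, Theorems 2.6 and 2.7]).

(i) *If $\psi(y)\sim(\alpha-1)\log(1/y)$ with $\alpha>1$, then*
$$
\Delta_n=t-(\alpha-1+o_{\mathbb P}(1))\log_\theta t.
$$

(ii) *If $\psi(y)\sim(c_1y)^{-\tau}$ with $c_1,\tau>0$, and $\gamma=1/(1+\tau)$, then*
$$
\Delta_n=t-(1+o_{\mathbb P}(1))\frac{\tau^\gamma}{(1-\gamma)\log\theta}\Big(\frac{\kappa t}{c_1}\Big)^{1-\gamma}.
$$

(iii) *Suppose that $\psi(y)=(c_1^{-1}\log(1/y))^\tau+o((\log(1/y))^{\tau-1})$ with $c_1>0$ and $\tau>1$. Then, with $w=\log_\theta t$,*
$$
\Delta_n=t-C_1w^\tau+C_2w^{\tau-1}\log_\theta w+(C_3+o_{\mathbb P}(1))w^{\tau-1},
$$
*where*
$$
C_1=\frac{(\log\theta)^{\tau-1}}{c_1^\tau},\qquad C_2=\tau(\tau-1)C_1,\qquad C_3=\frac{\tau C_1}{\log\theta}\Big((\tau-1)\log\log\theta-\log\frac{e\kappa c_1^\tau}\tau\Big).
$$

*Proof.* Put $\varphi(m)=-\log\mathbb E(\theta V)^m$, so that $p_{\ge m}=\theta^{-m}e^{-\varphi(m)}$. With $b_n\sim t$ as in Theorem 3(c),
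$$
\Delta_n=t-\frac{\varphi(b_n)}{\log\theta}+O_{\mathbb P}(1). \tag{7}
$$

To estimate $\varphi$, let $\Lambda(a)=\inf_{y>0}(ay+\psi(y))$. Since $\psi$ is finite, $\Lambda(a)=o(a)$. So for large $a$ the infimum may be restricted to any fixed neighbourhood of $0$.

Fix $\eta\in(0,1)$. We have
$$
\mathbb Ee^{-aU}=\int_0^\infty ae^{-ay-\psi(y)}\,dy\le\eta^{-1}e^{-\Lambda((1-\eta)a)}.
$$
In the other direction, the identity in (6) gives $\theta V\ge e^{-(1+\eta)\kappa U}$ for small $U$. Thus $\mathbb E(\theta V)^m\ge e^{-(1+\eta)\kappa my-\psi(y)}$ for all small $y$. Together with the inequality in (6), these bounds give, for large $m$,
$$
\Lambda((1-\eta)\kappa m)+\log\eta\le\varphi(m)\le\Lambda((1+\eta)\kappa m). \tag{8}
$$

In each case we now sandwich $\psi$ near $0$ between explicit functions, minimise, and let $\eta\downarrow0$ in (8). All the minimisers below tend to $y=0$ as $a\to\infty$.

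(i) For $A>0$, the minimum of $ay+A\log(1/y)$ is $A\log a+O(1)$, attained at $y=A/a$. Taking $A=(1\pm\eta)(\alpha-1)$ gives $\varphi(m)\sim(\alpha-1)\log m$.

(ii) The minimum of $ay+(c_1y)^{-\tau}$ is $\frac{\tau^\gamma}{1-\gamma}(a/c_1)^{1-\gamma}$, attained at $y=(\tau/(ac_1^\tau))^\gamma$. Replacing $c_1$ by $(1\pm\eta)c_1$ gives
$$
\varphi(m)\sim\frac{\tau^\gamma}{1-\gamma}\Big(\frac{\kappa m}{c_1}\Big)^{1-\gamma}.
$$

(iii) Let $\psi_0(y)=(c_1^{-1}\log(1/y))^\tau$ for $0<y\le1$. Near $0$ we have $\psi_0((1+\eta)y)\le\psi(y)\le\psi_0((1-\eta)y)$. So for large $a$, $\Lambda(a)$ lies between the values $\Lambda_0(a/(1\pm\eta))$, where
$$
\Lambda_0(a)=\min_{u\ge0}\big(ae^{-u}+(u/c_1)^\tau\big).
$$
The minimiser solves $ae^{-u}=\tau c_1^{-\tau}u^{\tau-1}$. With $L=\log a$, this gives $u=L-(\tau-1)\log L+\log(c_1^\tau/\tau)+o(1)$, and
$$
c_1^\tau\Lambda_0(a)=u^\tau+\tau u^{\tau-1}=L^\tau-\tau(\tau-1)L^{\tau-1}\log L+\Big(\tau\log\frac{ec_1^\tau}\tau+o(1)\Big)L^{\tau-1}.
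$$
Multiplying $a$ by a constant $\xi>0$ only adds $\tau\log\xi$ to the last coefficient. Hence, now with $L=\log m$,
$$
c_1^\tau\varphi(m)=L^\tau-\tau(\tau-1)L^{\tau-1}\log L+\Big(\tau\log\frac{e\kappa c_1^\tau}\tau+o(1)\Big)L^{\tau-1}.
$$

All three expansions are unchanged when $m$ is multiplied by $1+o(1)$. We may therefore evaluate them at $t$ instead of $b_n$ in (7). This gives (i) and (ii). It gives (iii) on substituting $L=w\log\theta$. $\square$

## References

1. L. Addario-Berry and L. Eslava, High degrees in random recursive trees, *Random Structures Algorithms* 52 (2018), 560–575. arXiv:1507.05981.
2. K. Borovkov and V. Vatutin, On the asymptotic behaviour of random recursive trees in random environments, *Adv. Appl. Probab.* 38 (2006), 1047–1070.
3. L. Devroye and J. Lu, The strong convergence of maximal degrees in uniform random recursive trees and dags, *Random Structures Algorithms* 7 (1995), 1–14.
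4. R. Engel and B. Lodewijks, High-degree vertices in uniform recursive directed acyclic graphs with freezing, arXiv:2606.09386 (2026).
5. L. Eslava, B. Lodewijks and M. Ortgiese, Fine asymptotics for the maximum degree in weighted recursive trees with bounded random weights, *Stochastic Process. Appl.* 158 (2023), 505–569. arXiv:2109.15270.
6. W. Goh and E. Schmutz, Limit distribution for the maximum degree of a random recursive tree, *J. Comput. Appl. Math.* 142 (2002), 61–82.
7. H.-K. Hwang, Asymptotics of Poisson approximation to random discrete distributions: an analytic approach, *Adv. Appl. Probab.* 31 (1999), 448–491.
8. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
9. B. Lodewijks, The location of high-degree vertices in weighted recursive graphs with bounded random weights, *Adv. Appl. Probab.* 56 (2024), 868–926. arXiv:2110.00522.
10. B. Lodewijks and M. Ortgiese, The maximal degree in random recursive graphs with random weights, *Ann. Appl. Probab.* 34 (2024), 3469–3540. arXiv:2007.05438.
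11. V. Zacharovas and H.-K. Hwang, A Charlier–Parseval approach to Poisson approximation and its applications, arXiv:0810.4756.

Statement numbers in [1] and [5] refer to the arXiv versions.
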